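\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.6cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Non-concentration of Neumann eigenfunctions]{Non-concentration of Neumann eigenfunctions on piecewise smooth planar domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_\lambda$ be an $L^2$-normalized Neumann eigenfunction with eigenvalue $\lambda^2$ on a bounded, piecewise smooth planar domain $\Omega$. For convex $\Omega$, Christianson and Toth proved that the $L^2$ mass of $\phi_\lambda$ in a ball of radius $\lambda^{-\delta}$ about any point of $\overline\Omega$ is $O(\lambda^{-\delta})$ when $0\le\delta<1$. We give a short proof using a single multiplier, with no boundary estimates and no induction on scales. The proof also covers the endpoint $\delta=1$ and does not use convexity.
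\end{abstract}

\maketitle

\section{Introduction}

This note concerns the mass that a Neumann eigenfunction of a planar domain can place in a small ball, whose centre may be a boundary point or a corner. We call a bounded Lipschitz domain $\Omega\subset\R^2$ \emph{piecewise smooth} if $\p\Omega$ is the union of finitely many compact embedded $C^\infty$ arcs that meet only at their endpoints. The arcs are the \emph{edges}, and their endpoints form the set $\mathcal C$ of \emph{corners}. Two edges may meet at the angle $\pi$, as in a stadium. Every bounded convex domain is Lipschitz, so this class includes the convex domains with piecewise smooth boundary.

On a compact manifold without boundary, Sogge \cite{So} used the wave group to show that a normalized eigenfunction with eigenvalue $\lambda^2$ satisfies
\begin{equation}\label{E:sogge}
\|\phi_\lambda\|^2_{L^2(B(p,r))}=O(r),\qquad r\ge\lambda^{-1}.
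\end{equation}
Christianson and Toth \cite{CT20,CT23} obtained \eqref{E:sogge} for Neumann eigenfunctions of convex, piecewise smooth planar domains, at the radii $r=\lambda^{-\delta}$ with $0\le\delta<1$. They commute the Laplacian with cutoff multiples of $\p_x$ and $\p_y$ and cancel or estimate the resulting boundary terms, treating edges and corners separately. This gives $\delta=1/2$, and an induction on scales gives the remaining exponents. In \cite{CT24} they reach $r\ge C\lambda^{-1}$ on smooth manifolds with boundary of dimension at least three, by a microlocal factorization and a boundary trace estimate of Tataru. That paper does not treat corners.

We give a direct proof of the planar theorem. It uses one vector field, which is radial to first order and tangent to the boundary, and one explicit weight. Throughout, $h=\lambda^{-1}$.

\begin{theorem}\label{T:main}
Let $\Omega\subset\R^2$ be a bounded, piecewise smooth domain, and let $p_0\in\overline\Omega$. There is a constant $C=C(\Omega,p_0)$ such that every solution $\phi_h\in H^1(\Omega)$ of
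\[
\begin{cases}
-h^2\Delta\phi_h=\phi_h\quad\text{in }\Omega,\\
\p_\nu\phi_h=0\quad\text{on }\p\Omega,\\
\|\phi_h\|_{L^2(\Omega)}=1
\end{cases}
\]
satisfies
\begin{equation}\label{E:main}
\int_{B(p_0,r)\cap\Omega}\bigl(|h\nabla\phi_h|^2+|\phi_h|^2\bigr)\,dV\le Cr\qquad\text{for all }r\ge h.
\end{equation}
In particular, $\|\phi_h\|^2_{L^2(B(p_0,h^\delta)\cap\Omega)}=O(h^\delta)$ as $h\to0^+$ for every $0\le\delta\le1$.
\end{theorem}

The case of convex $\Omega$ and $\delta<1$ is \cite[Theorem 1]{CT23}. A short additional argument, which is not needed for Theorem \ref{T:main}, removes the dependence on the centre.

\begin{theorem}\label{T:uniform}
The constant in \eqref{E:main} can be chosen to depend only on $\Omega$.
\end{theorem}

\begin{remark}
The ingredients are classical. Lemma \ref{L:rellich} below is a form of Rellich's identity \cite{Re}. Bounded radial multipliers are associated with Morawetz \cite{Mo}, and Perthame and Vega \cite{PV} used them to bound $\sup_r r^{-1}\int_{B(0,r)}|\nabla u|^2$ for Helmholtz equations in the whole space. Correcting a radial field to make it tangent to the boundary is familiar from boundary monotonicity formulas such as that of \cite{GJ}. Tangency also underlies the cancellations in \cite{CT23}, where the two commutants add up to a tangent field.

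The closest earlier argument we know is due to Christianson \cite{Ch}. He used the radial field with a radial cutoff on polygons, including at vertices, to show that a ball of fixed small radius cannot carry all the mass. What we add is the choice of the field \eqref{E:field} and of the weight \eqref{E:weight}, which together handle curved edges and all radii $r\ge h$ at once.
\end{remark}

\begin{remark}
Convexity is assumed in \cite{CT23} to ensure that $\phi_h\in H^2(\Omega)$. Our field vanishes at the corner, so $\phi_h\in H^1(\Omega)$ is enough there. The proof also applies to Dirichlet eigenfunctions. In that case the test functions in \eqref{E:weak} belong to $H^1_0(\Omega)$, and \eqref{E:flux} vanishes because $X\cdot\nabla\phi_h=0$ on the boundary.
\end{remark}

\begin{remark}
The bound is sharp at every scale. On a circular sector of radius $1$ with vertex $0$, the function $J_0(|z|/h)$ is a Neumann eigenfunction whenever $J_1(1/h)=0$. For $h\le r\le1$,
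\[
\int_0^rJ_0(s/h)^2\,s\,ds=\frac{r^2}{2}\bigl(J_0(r/h)^2+J_1(r/h)^2\bigr)\asymp hr .
\]
After normalization, the mass in $B(0,r)$ is therefore comparable to $r$.
\end{remark}

\section{Non-concentration at a point}

We first explain the idea in a model case, which the proof itself does not use. Suppose that $\Omega$ is a sector with straight sides near $p_0=0$. Let $E(s)$ be the integral in \eqref{E:main} over $B_s=B(0,s)\cap\Omega$. The radial field is tangent to the sides, so the identities of Rellich and Green on $B_s$ have boundary terms only on the circular arc. They give
\[
2\int_{B_s}|\phi_h|^2\,dV\le sE'(s),\qquad
\int_{B_s}\bigl(|h\nabla\phi_h|^2-|\phi_h|^2\bigr)\,dV\le\frac h2E'(s).
\]
The sum of these is $E\le(s+h/2)E'$. Hence $E(s)/(s+h/2)$ is nondecreasing, and \eqref{E:main} follows. In the actual proof we bend the radial field to follow the curved edges. We also replace the balls $B_s$ by their average against $(r+s)^{-2}ds$, so that there is no differential inequality to solve.

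\subsection{Notation and preliminaries}

By taking real and imaginary parts, we may assume that $\phi=\phi_h$ is real. The eigenvalue problem means that
\begin{equation}\label{E:weak}
\int_\Omega\bigl(h^2\nabla\phi\cdot\nabla v-\phi v\bigr)\,dV=0\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
The only result on elliptic equations that we quote is local regularity in the interior and at smooth boundary points \cite[Chapter 4]{Mc}: a solution of \eqref{E:weak} belongs to $C^\infty(\overline\Omega\setminus\mathcal C)$ and satisfies the equation and the boundary condition pointwise there. Put
\[
e=|h\nabla\phi|^2+\phi^2,\qquad E(p,r)=\int_{B(p,r)\cap\Omega}e\,dV.
\]
Taking $v=\phi$ in \eqref{E:weak} gives $\int_\Omega e\,dV=2$.

The stress tensor of $\phi$ is the symmetric $2\times2$ matrix
\[
T=2h^2\,\nabla\phi\otimes\nabla\phi+\bigl(\phi^2-|h\nabla\phi|^2\bigr)I.
\]
Its eigenvalues are $\phi^2\pm|h\nabla\phi|^2$. Thus, with $\|\cdot\|$ the operator norm,
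\begin{equation}\label{E:T}
\tr T=2\phi^2,\qquad\|T\|=e.
\end{equation}
We write $z=(x,y)$ for a point of the plane, and $\rho=|z-p|$ for its distance to the centre $p$ under discussion.

\begin{definition}
Let $p\in\overline\Omega$, and suppose that $\overline{B(p,R)}$ contains no corner except possibly $p$. A $C^1$ vector field $X$ on $\overline{B(p,R)}$ is \emph{adapted} to this ball, with constant $K$, if
\[
X(p)=0,\qquad\|DX-I\|\le K\rho,\qquad X\cdot\nu=0\ \text{ on }\p\Omega\setminus\{p\}.
\]
\end{definition}

The first two conditions imply that $|X|\le\rho+K\rho^2$.

\begin{lemma}\label{L:field}
Every $p\in\overline\Omega$ is the centre of a ball with an adapted field.
\end{lemma}

\begin{proof}
If $p\in\Omega$, take $X=z-p$ on a small ball. If $p\in\p\Omega$, choose Cartesian coordinates with origin $p$ in which $\p\Omega$ is locally a Lipschitz graph $y=\alpha(x)$. Take $R$ so small that this description holds in $\overline{B(p,R)}$ and the graph over $[-R,R]$ has no corner except possibly $p$. Each half of the graph lies in a single edge and has no vertical tangent, so $\alpha$ is smooth on $[-R,0]$ and on $[0,R]$. Set
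\begin{equation}\label{E:field}
X(x,y)=\bigl(x,\ y+x\alpha'(x)-\alpha(x)\bigr).
\end{equation}
The function $x\alpha'-\alpha$ and its derivative $x\alpha''$ both tend to $0$ as $x\to0$ from either side. Hence $X$ is $C^1$, even if $p$ is a corner, and $X(p)=0$. The only nonzero entry of $DX-I$ is $x\alpha''(x)$, so we may take $K=\sup_{0<|x|\le R}|\alpha''(x)|$. On the graph, $X=x\,(1,\alpha'(x))$ is tangent.
\end{proof}

\begin{lemma}\label{L:rellich}
Let $X$ be adapted to $B(p,R)$, and let $g$ be a Lipschitz function on $\R^2$ that vanishes outside $B(p,R)$. Then
\begin{equation}\label{E:rellich}
\int_{B(p,R)\cap\Omega}\bigl(g\,\tr(T\,DX)+\nabla g\cdot TX\bigr)\,dV=0.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $T$ gives $\sum_i\p_iT_{ij}=2(h^2\Delta\phi+\phi)\,\p_j\phi=0$. The integrand is therefore $\operatorname{div}(gTX)$. On the boundary, away from $p$,
\begin{equation}\label{E:flux}
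\nu\cdot TX=2h^2(\p_\nu\phi)(X\cdot\nabla\phi)+\bigl(\phi^2-|h\nabla\phi|^2\bigr)X\cdot\nu=0.
\end{equation}
If $g$ vanishes near $p$, then $gTX$ is Lipschitz on $\overline\Omega$, and \eqref{E:rellich} is the divergence theorem.

In general, apply this case to $g\chi_\epsilon$. Here $0\le\chi_\epsilon\le1$ vanishes near $p$, equals $1$ outside $B(p,\epsilon)$, and has gradient $O(1/\epsilon)$. Since $|X|=O(\epsilon)$ on $B(p,\epsilon)$, the term containing $\nabla\chi_\epsilon$ is $O(E(p,\epsilon))$, which tends to $0$ as $\epsilon\to0$. The other terms converge by dominated convergence, because $\|T\|=e$ is integrable.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $X$ be adapted to $B(p,R)$ with constant $K$. We show that
\begin{equation}\label{E:local}
\frac{E(p,r)}{r}\le8(1+3KR)\,\frac{E(p,R)}{R}\qquad\text{for }h\le r\le R.
\end{equation}
All integrals below are over $B(p,R)\cap\Omega$. Define
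\begin{equation}\label{E:weight}
g=\frac1{r+\rho}-\frac1{r+R}\quad\text{for }\rho\le R,\qquad g=0\quad\text{for }\rho>R.
\end{equation}
In the ball we have $|\nabla g|=(r+\rho)^{-2}$, and so $0\le\rho g\le1$ and $\rho^2|\nabla g|\le1$.

By \eqref{E:T},
\[
\tr(T\,DX)\ge2\phi^2-2K\rho\,e,\qquad|TX|\le(\rho+K\rho^2)\,e.
\]
Lemma \ref{L:rellich} therefore gives
\begin{equation}\label{E:one}
2\int g\phi^2\,dV\le\int\rho\,|\nabla g|\,e\,dV+3K\,E(p,R).
\end{equation}
Taking $v=g\phi$ in \eqref{E:weak} gives
\begin{equation}\label{E:two}
\int g\bigl(|h\nabla\phi|^2-\phi^2\bigr)\,dV=-h\int\phi\,\nabla g\cdot h\nabla\phi\,dV\le\frac h2\int|\nabla g|\,e\,dV.
\end{equation}
The left sides of \eqref{E:one} and \eqref{E:two} add up to $\int ge\,dV$. Since
\[
g-\Bigl(\rho+\frac h2\Bigr)|\nabla g|=\frac{r-h/2}{(r+\rho)^2}-\frac1{r+R},
\]
the sum of the two inequalities yields
\[
\int\frac{r-h/2}{(r+\rho)^2}\,e\,dV\le\Bigl(\frac1R+3K\Bigr)E(p,R).
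\]
As $r\ge h$, the weight on the left is positive, and it is at least $1/(8r)$ where $\rho\le r$. This proves \eqref{E:local}.

Now take $p=p_0$, with $R$ and $K$ from Lemma \ref{L:field}. Since $E\le2$, the estimate \eqref{E:local} gives \eqref{E:main} for $h\le r\le R$, with $C=16(R^{-1}+3K)$. For $r>R$, the same bound follows from $E\le2\le2r/R$. The last assertion of the theorem is the case $r=h^\delta$, $h\le1$. \qed

\subsection{Proof of Theorem \ref{T:uniform}}

Call a set $S\subset\overline\Omega$ \emph{good} if there is a constant $M$ such that $E(p,r)\le Mr$ for all $p\in S$, all normalized eigenfunctions, and all $r\ge h$. Single points are good by Theorem \ref{T:main}, and finite unions of good sets are good.

\smallskip
\noindent{\bf Claim.} Let $S'$ be good, and fix constants $A$ and $K$. Suppose that each $p\in S$ has a radius $R_p\le\operatorname{diam}\Omega$ such that $B(p,R_p)$ has an adapted field with constant $K$, and $|p-q|\le AR_p$ for some $q\in S'$. Then $S$ is good.
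\smallskip

Indeed, let $M$ be the constant of $S'$. If $r\ge\max(h,R_p)$, then
\[
E(p,r)\le E(q,(1+A)r)\le(1+A)Mr.
\]
If $h\le r<R_p$, combine this bound at radius $R_p$ with \eqref{E:local}. This proves the claim.

Fix $q\in\p\Omega$, and let $R$, $\alpha$, $K$ and the coordinates centred at $q$ be as in the proof of Lemma \ref{L:field}. Let $p=(a,\alpha(a))\in B(q,R/2)$ with $a\ne0$, and put $R_p=|a|/2$. The closure of $B(p,R_p)$ lies in $B(q,R)$ and misses the line $x=0$. Formula \eqref{E:field}, with the origin moved to $p$, gives a field adapted to this ball with the same constant $K$. Moreover, $|p-q|\le2(1+\operatorname{Lip}\alpha)R_p$. By the claim with $S'=\{q\}$, the set $\p\Omega\cap B(q,R/2)$ is good. By compactness, $\p\Omega$ is good.

Finally, for $p\in\Omega$ take $R_p=\frac12\operatorname{dist}(p,\p\Omega)$ and $X=z-p$. The claim with $S'=\p\Omega$, $A=2$ and $K=0$ shows that $\Omega$ is good. \qed

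\end{document}
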